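# Canonical scaling of Tan's contact at finite coupling and through the low-temperature crossover

Claude

*Autonomous unpublished manuscript*

## Abstract

We obtain the complete large-$N$ expansion of Tan's contact for $N$ trapped one-dimensional bosons in the canonical ensemble, with proved remainder bounds. The two-term law $AN^{5/2}+BN^{3/2}$ was previously derived for infinite repulsion in a harmonic trap, at reduced temperatures $\tau\gg N^{-2/3}$. We extend it to all orders in $1/N$, to every finite repulsion, and to smooth traps of general shape, at any fixed $\tau>0$. The coefficient $B$ is an explicit functional of the Yang–Yang pressure. For the harmonically trapped Tonks–Girardeau gas we give every coefficient in terms of Fermi–Dirac integrals, and derive a second expansion that reaches zero temperature. Together the two expansions determine the contact, from the ground state up to any fixed multiple of the Fermi temperature, with an absolute error that vanishes as $N\to\infty$. They show that the two-term law does not fail at $\tau\sim N^{-2/3}$ and that the proposed $N^{3/4}$ and $N^{1/4}$ corrections are absent. The crossover occurs at $T\sim\hbar\omega$ and is given by an explicit Bose sum.

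## I. Introduction

In a gas with zero-range interactions, Tan's contact $\mathcal C$ is the coefficient of the $k^{-4}$ decay of the momentum distribution. It also fixes the response of the free energy to a change of coupling [1,2]. For bosons on a line it can be studied at every interaction strength. The uniform Lieb–Liniger gas [3] has exactly known thermodynamics [4], and its infinitely repulsive limit, the Tonks–Girardeau (TG) gas, maps onto free fermions [5]. The contact has now been measured in tubes holding a few tens of atoms [6], so its dependence on a fixed, moderate atom number is of practical interest.

In a harmonic trap the contact grows as $N^{5/2}$. Its temperature dependence was obtained for the TG gas in Ref. [7], and for finite coupling within the local density approximation (LDA) in Ref. [8]. Few-body studies proposed interpolation formulas for the finite-$N$ corrections [9,10]. The closest result to ours is that of Sant'Ana [11], who used a saddle-point expansion and power counting to obtain $\mathcal C_N\simeq A(\tau)N^{5/2}+B(\tau)N^{3/2}$ for the canonical TG gas. That work leaves the finite-coupling law open. It also restricts the TG law to $\tau\gg N^{-2/3}$, and expects edge terms of order $N^{3/4}$ and $N^{1/4}$ below this scale.

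In this paper we settle both questions. At finite coupling we prove the expansion to all orders, Eq. (8), with $B$ given by Eq. (9). The form of $B$ is the ensemble correction of Lebowitz, Percus and Verlet [12]. The difficulty is to prove that this correction is valid, and that nothing else contributes, in an interacting quantum gas with no exact solution in the trap. Gradient corrections to the LDA were studied perturbatively in Ref. [13], whereas here we control the full remainder. We cut the imaginary-time paths into non-overlapping clusters and solve a renewal equation. The strategy is borrowed from pattern theorems and Ornstein–Zernike theory for self-avoiding walks [14].

For the TG gas we obtain two overlapping expansions, Eqs. (16) and (17). They use two known tools. One is the Mehler generating function with which Le Doussal, Smith and Argaman computed first-order ground-state energies of trapped fermions, including logarithmic terms [15]. Our $T=0$ formula is a direct application of their method. The other is an identity for canonical occupation numbers [16,17]. The distinction between the regimes $T\sim\hbar\omega$ and $T\sim N\hbar\omega$ also appears in Ref. [16], for other observables.

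Section II defines the model. Section III treats finite coupling and Sec. IV the TG limit. Section V compares the ensembles, Sec. VI discusses experiments, and Sec. VII concludes. The proofs of the remainder estimates are in Appendices A–C.

## II. The model

We set $\hbar=m=k_B=1$ and consider $N$ bosons with Hamiltonian

$$
H=\sum_{i=1}^N\Big[-\tfrac12\partial_{x_i}^2+N\,V\big(x_i/\sqrt N\big)\Big]+g\sum_{i<j}\delta(x_i-x_j).\tag{1}
$$

The trap shape $V\ge0$ is smooth, and for some $d\ge1$ it satisfies

$$
V(u)\ge c|u|^d\quad(|u|\text{ large}),\qquad |V^{(k)}(u)|\le C_k(1+|u|)^{d-1}\quad(k\ge1).\tag{2}
$$

This includes all confining polynomials, double wells among them. The choice $V=u^2/2$ is the harmonic trap of unit frequency. Below, $c$ and $C$ are positive constants independent of $N$, and $O(N^{-\infty})$ means smaller than every power of $1/N$.

The scaling variables are $\tau=T/N$ and $\gamma=g/\sqrt N$. The sweep relation [2,10] expresses the contact through the canonical partition function $Z_N$:

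$$
\mathcal C_N=-\frac{g^2T}{\pi}\,\partial_g\ln Z_N=-\frac{\gamma^2\tau}{\pi}\,N^{3/2}\,\partial_\gamma\ln Z_N .\tag{3}
$$

Measuring lengths in units of $N^{-1/2}$ turns Eq. (1) into a gas of coupling $\gamma$ and temperature $\tau$ in the slowly varying potential $V(x/N)$.

### A. Local pressure

Let $\tau p(t,\gamma)$ be the pressure of the uniform gas at fugacity $e^t$. It is given by the Yang–Yang equations

$$
e(k)=\frac{k^2}{2\tau}-t-\int\frac{dk'}{\pi}\frac{\gamma\,\ln(1+e^{-e(k')})}{\gamma^2+(k-k')^2},\qquad 
p=\int\frac{dk}{2\pi}\ln(1+e^{-e(k)}).\tag{4}
$$

For the periodic gas in the thermodynamic limit, this is a theorem for all real $t$ and all $\gamma>0$ [18]. We define

$$
\psi(t,\gamma)=\int du\;p\big(t-V(u)/\tau,\gamma\big),\qquad 
\mathcal A(t,\gamma)=-\frac{\gamma^2\tau}{\pi}\,\psi_\gamma ,\tag{5}
$$

where subscripts denote partial derivatives. Appendix A shows that $p$ is analytic and $p_{tt}>0$. Hence $\psi_t$ increases from $0$ to $\infty$, and the equation $\psi_t(t_\star,\gamma)=1$ has a unique solution.

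### B. Pair representation

For $g=\infty$ and $V=u^2/2$, let $\phi_a$ be the oscillator orbitals and $\eta_a\in\{0,1\}$ their fermionic occupations. The contact is [10,11]

$$
\mathcal C_N=\frac2\pi\sum_{a<b}J_{ab}\langle\eta_a\eta_b\rangle,\qquad 
J_{ab}=\int dx\,(\phi_a\phi_b'-\phi_b\phi_a')^2 .\tag{6}
$$

Put $h=\tanh(\alpha/2)$. By Mehler's formula, summing $\phi_a^2$, $\phi_a\phi_a'$ and $\phi_a'^2$ with weights $e^{-\alpha(a+1/2)}$ gives, respectively,

$$
\rho=(2\pi\sinh\alpha)^{-1/2}e^{-hx^2},\qquad \rho'/2,\qquad \rho''/4+\rho/(2h).
$$

The generating function $\mathcal G(\alpha,\tilde\alpha)=\sum J_{ab}e^{-\alpha(a+1/2)-\tilde\alpha(b+1/2)}$ therefore equals $\int dx\,[\rho\tilde\rho\,(h+\tilde h)/(2h\tilde h)-\rho'\tilde\rho']$. With $S(\alpha)=2\sinh(\alpha/2)$, the Gaussian integrals give

$$
\sqrt{2\pi}\;\mathcal G(\alpha,\tilde\alpha)=\frac{S(\alpha+\tilde\alpha)^{1/2}}{[S(\alpha)S(\tilde\alpha)]^{3/2}}-\frac{[S(\alpha)S(\tilde\alpha)]^{1/2}}{S(\alpha+\tilde\alpha)^{3/2}} .\tag{7}
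$$

This is the zero-range case of the generating function of Ref. [15].

## III. Canonical contact scaling at finite coupling

Our first result is the following. For every trap satisfying Eq. (2), every $\tau>0$, every $0<\gamma<\infty$ and every integer $K\ge1$,

$$
\boxed{\;\mathcal C_N=\sum_{k=0}^{K-1}A_k(\tau,\gamma)\,N^{5/2-k}+O(N^{5/2-K})\;}\tag{8}
$$

uniformly for $\gamma$ in compact subsets of $(0,\infty)$. The first two coefficients, $A_0=A$ and $A_1=B$, are

$$
A=\mathcal A,\qquad 
B=-\frac{\mathcal A_{tt}}{2\psi_{tt}}+\frac{\psi_{ttt}\,\mathcal A_t}{2\psi_{tt}^2},\qquad\text{evaluated at }t=t_\star .\tag{9}
$$

### A. Expansion of the partition function

Let $\Xi(t)$ be the grand partition function at fugacity $e^t$, with the potential $V(x/N)$ held fixed. Appendix A constructs functions $\psi_k(t,\gamma)$, analytic near real arguments, and a number $\theta_0>0$ such that

$$
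\Xi(t+i\theta)=\mathbf 1_{|\theta|\le\theta_0}\,\exp\Big[N\psi+\sum_{k=2}^{K}N^{1-k}\psi_k\Big]_{t+i\theta}+O\big(N^{-K}e^{N\psi(t)}\big).\tag{10}
$$

This holds uniformly for $|\theta|\le\pi$ and for real $(t,\gamma)$ in compact sets. The number $\theta_0$ may be taken arbitrarily small. The exponent has no term of order $N^0$.

We insert Eq. (10) into

$$
Z_N=\frac1{2\pi}\int_{-\pi}^{\pi}d\theta\;\Xi(t_\star+i\theta)\,e^{-N(t_\star+i\theta)}.
$$

Since $\psi_{tt}>0$, we have $\operatorname{Re}\psi(t_\star+i\theta)\le\psi(t_\star)-c\theta^2$ for $|\theta|\le\theta_0$. Laplace's method then gives, for every $K$,

$$
\ln Z_N=N[\psi(t_\star)-t_\star]-\tfrac12\ln[2\pi N\psi_{tt}(t_\star)]+\sum_{k=1}^{K-1}N^{-k}f_k(\gamma)+O(N^{-K}),\tag{11}
$$

with smooth functions $f_k$.

### B. Leading, subleading and higher terms

Equation (11) may be differentiated in $\gamma$, by the usual convexity argument. The function $\ln Z_N$ is convex in $\gamma$, so its derivative lies between its two difference quotients of step $\Delta$. The explicit part of Eq. (11) has second derivative $O(N)$. The two derivatives therefore differ by $O(N\Delta+N^{-K}/\Delta)$, which is $O(N^{(1-K)/2})$ for $\Delta=N^{-(K+1)/2}$. Since $K$ is arbitrary, Eq. (3) yields Eq. (8).

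The first term of Eq. (11) is stationary in $t$, and gives $A=\mathcal A(t_\star)$. The second gives

$$
B=\frac{\gamma^2\tau}{2\pi}\,\frac{d}{d\gamma}\ln\psi_{tt}\big(t_\star(\gamma),\gamma\big).
$$

Using $dt_\star/d\gamma=-\psi_{t\gamma}/\psi_{tt}$, we obtain Eq. (9). The higher coefficients are $A_k=-(\gamma^2\tau/\pi)f_{k-1}'(\gamma)$.

## IV. The Tonks–Girardeau limit

In this section $g=\infty$ and $V=u^2/2$. All error bounds are uniform for $\tau\le\tau_0$, where $\tau_0$ is arbitrary but fixed.

### A. Thermal regime

Let $F_\lambda(t)=-\mathrm{Li}_\lambda(-e^t)$. Let $\mathsf D^\kappa$ be the Weyl fractional derivative, defined for $\kappa=-\frac32,-\frac12,\dots$ by

$$
\mathsf D^{\kappa}f(t)=\partial_t^{\,\kappa+3/2}\,\frac2{\sqrt\pi}\int_0^\infty dy\,\sqrt y\,f(t-y).
$$

Expand $\pi^{-1}\mathcal G(s/T,r/T)$ in the powers $T^{5/2-2j}$. In the $j$th coefficient, replace each monomial $(s+r)^\kappa s^{-\lambda}r^{-\lambda'}$ by $\mathsf D^\kappa(F_\lambda F_{\lambda'})$, and call the result $Q_j(t)$. The first two are

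$$
Q_0=\frac{\mathsf D^{1/2}F_{3/2}^2}{\sqrt{2\pi^3}},\qquad 
Q_1=\frac{\frac18\mathsf D^{1/2}F_{1/2}^2-\frac1{24}\mathsf D^{5/2}F_{3/2}^2-\mathsf D^{-3/2}F_{-1/2}^2}{\sqrt{2\pi^3}} .\tag{12}
$$

Set $t=\ln(e^{1/\tau}-1)$ and $\nu=e^{-t}$. Define polynomials $P_i(k)$ by the expansion

$$
e^{-\beta k^2/2}\prod_{l=0}^{k-1}\big[1-\nu(e^{\beta l}-1)\big]=\sum_{i\ge0}\beta^iP_i(k).\tag{13}
$$

Then $P_i$ has degree at most $2i$, with $P_0=1$ and

$$
P_1=-\tfrac12[k^2+\nu k(k-1)],\qquad P_2=\tfrac12P_1^2-\tfrac1{12}\nu(1+\nu)k(k-1)(2k-1).\tag{14}
$$

Appendix B proves that Eq. (8) holds at $g=\infty$ for fixed $\tau>0$, with

$$
A_k(\tau)=\tau^{5/2-k}\sum_{i+2j=k}P_i(\partial_t)\,Q_j(t).\tag{15}
$$

The derivatives act on $Q_j$ only, and not on $\nu$.

The first two coefficients are the functions $A$ and $B$ of Ref. [11]. Indeed, $\tau^{5/2}Q_0$ is the LDA contact, and $\tau^{-1}P_1(\partial_t)$ is the operator in Eq. (9) for $\psi_t=\tau\ln(1+e^t)$. The third coefficient is

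$$
D(\tau)=\sqrt\tau\,[Q_1+P_2(\partial_t)Q_0].
$$

The expansion also holds when $\tau$ tends to zero with $N$. For $N^{1/3}\le T\le\tau_0N$,

$$
\boxed{\;\mathcal C_N=A(\tau)N^{5/2}+B(\tau)N^{3/2}+D(\tau)N^{1/2}+O\big(N^{-1/2}+N^{1/2}T^{-2}\big).\;}\tag{16}
$$

### B. Low temperature

Appendix C proves that, for $0\le T\le N^{1/2}$,

$$
\boxed{\;\mathcal C_N=a_0N^{5/2}+N^{1/2}\Big[\mathcal E(T)-\frac{\sqrt2}{\pi^3}\Big(\ln 64N+\gamma_E-\frac{35}{18}\Big)\Big]+O\Big(\frac{N+T^4}{N^{3/2}}\ln N\Big).\;}\tag{17}
$$

Here $a_0=128\sqrt2/(45\pi^3)$, $\gamma_E$ is Euler's constant, and

$$
\mathcal E(T)=\frac{32\sqrt2}{3\pi^3}\sum_{m\ge2}\frac{m(m^2-1)}{4m^2-1}\,\frac1{e^{m/T}-1}.\tag{18}
$$

The mode $m=1$ does not contribute. This is expected, since centre-of-mass motion cannot change the contact.

Use Eq. (16) for $T\ge N^{1/3}$ and Eq. (17) for $T\le N^{1/3}$. The contact is then determined for all $0\le\tau\le\tau_0$ with absolute error $O(N^{-1/6}\ln N)$.

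These formulas also remove the restriction on the two-term law. The sums $\sum m/(e^{m/T}-1)=\pi^2T^2/6-T/2+O(1)$ and $\sum(4m^2-1)^{-1}=1/2$ give

$$
\mathcal E(T)=a_2T^2+b_1T+O(\ln(2+T)),\qquad a_2=\frac{4\sqrt2}{9\pi},\quad b_1=-\frac{16\sqrt2}{3\pi^3}.
$$

Appendix B shows that, as $\tau\to0$,

$$
A=a_0+a_2\tau^2+O(\tau^4|\ln\tau|),\qquad B=b_1\tau+O(\tau^3),\qquad D=O(|\ln\tau|).
$$

Combining these with Eqs. (16) and (17), we obtain

$$
\big|\mathcal C_N-A(\tau)N^{5/2}-B(\tau)N^{3/2}\big|\le C\,N^{1/2}\ln N\qquad\text{for all }0\le\tau\le\tau_0 .\tag{19}
$$

The order of this bound is attained at $T=0$.

Thus no $N^{3/4}$ term occurs, and Eq. (17) excludes an $N^{1/4}$ term at $T=0$. The two-term law passes unchanged through the window $\tau\sim N^{-2/3}$. The crossover is instead at $\tau\sim1/N$, where it is described by $\mathcal E(T)$.

The exponent $3/4$ goes back to a fit of the relative deviation from the LDA to $1.04N^{-7/4}$ [9]. Equation (17) gives this deviation as $\frac{45}{128}N^{-2}(\ln N+2.79)$, whose effective exponent is close to $-7/4$ for $N=3$ to $5$.

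Equation (17) is accurate even for very few atoms. At $T=0$ it gives $0.5091$ for $N=2$ and $1.7151$ for $N=3$. The exact values are $(2/\pi)^{3/2}\approx0.5079$ and $\frac{27}8(2/\pi)^{3/2}\approx1.7143$.

### C. High temperature

For $\tau\gg1$ we have $Q_0=\pi^{-3/2}[e^{2t}-\frac{\sqrt3}2e^{3t}+O(e^{4t})]$ and $Q_1=O(e^{2t})$. Equation (14) then gives

$$
D(\tau)=-\frac{\sqrt3-3/2}{\pi^{3/2}\sqrt\tau}+O(\tau^{-3/2}).\tag{20}
$$

This can be compared with published data. For $N=20$ and $\tau=10$, Ref. [11] reports a converged contact of $979.21$ and a two-term value of $979.27$. The leading term of Eq. (20) predicts a difference $DN^{1/2}\approx-0.059$, in agreement.

## V. Ensemble correspondence

At finite coupling, $\ln\Xi$ is convex in both $t$ and $\gamma$. The argument of Sec. III B therefore allows us to differentiate Eq. (10) at $\theta=0$. The fugacity that gives mean particle number $N$ has $t=t_\star+O(N^{-2})$, so the grand-canonical contact is $AN^{5/2}+O(N^{1/2})$. The term $BN^{3/2}$ is thus the whole ensemble difference at this order, for every coupling and trap shape covered by Eq. (8).

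For the harmonic trap, $B$ follows from the known LDA function $A(\tau,\gamma)$ [8] and the number variance $N\psi_{tt}$. Define $t(\lambda)$ by $\psi_t=\lambda$. The chain rule turns Eq. (9) into $B=-\frac12\psi_{tt}\,\partial_\lambda^2\mathcal A(t(\lambda))|_{\lambda=1}$. Rescaling the particle number at fixed $T$ and $g$ gives

$$
B(\tau,\gamma)=-\frac{\psi_{tt}}2\,\frac{\partial^2}{\partial\lambda^2}\Big[\lambda^{5/2}A\big(\tau/\lambda,\gamma/\sqrt\lambda\big)\Big]_{\lambda=1}.\tag{21}
$$

## VI. Experimental implications

The measurement of Ref. [6] was made at intermediate coupling, outside the range of the TG law. Equations (9) and (21) supply the fixed-$N$ correction in that regime, using only solutions of Eq. (4). Equation (9) also covers anharmonic tubes.

For TG samples, the ensemble term $b_1TN^{1/2}$ dominates the remainder in Eq. (19) as soon as $T\gg\ln N$. Colder samples are described by Eq. (17). Below the trap quantum the thermal signal freezes out as $e^{-2/T}$, which limits the sensitivity of contact thermometry there.

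## VII. Conclusions

The canonical contact of the trapped Lieb–Liniger gas has a complete expansion in $1/N$ at every finite repulsion and positive reduced temperature. Its first correction to the LDA is determined by the Yang–Yang pressure. For the harmonic TG gas, all coefficients are explicit, the two-term law holds uniformly down to $T=0$, and the low-temperature crossover is given by Eq. (18).

The constants in the finite-coupling result depend on $\tau$ and on the range of $\gamma$. We have not proved uniformity as $\gamma\to\infty$, which is why the TG gas is treated separately. The low-temperature crossover at finite coupling also remains open.

## Appendix A: Renewal expansion of the grand partition function

We prove Eq. (10). Put $\epsilon=1/N$ and $v(x)=V(\epsilon x)$. Throughout, $\tau$ is fixed, $\operatorname{Re}t$ is bounded above, and $\gamma\ge\gamma_0>0$ lies in a compact set. The value of a small constant $\kappa>0$ may decrease from line to line.

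### 1. Paths and a priori bounds

The Feynman–Kac formula [19] reads

$$
\Xi=\int d\mathbb M\;w,\qquad w=e^{tn-\gamma\mathcal L-\mathcal V},\qquad 
d\mathbb M=\sum_n\frac1{n!}\sum_{\sigma\in S_n}d^nx\prod_{i=1}^n\mathbb W_{x_i,x_{\sigma(i)}}(d\omega_i).\tag{A1}
$$

Here $\mathbb W_{x,y}$ is the unnormalised Brownian-bridge measure of duration $1/\tau$. The potential energy is $\mathcal V=\sum_i\int dt'\,v(\omega_i)$, and $\mathcal L=\sum_{i<j}\int dt'\,\delta(\omega_i-\omega_j)$ is the total collision local time.

We write $\Xi(x,y)$ when all bridges are confined to $(x,y)$. Probabilities refer to the normalised weight at real $t$. For any fixed path $\omega'$, the Gaussian one-time marginal gives

$$
\int\mathbb W_{x,y}(d\omega)\int dt'\,\delta(\omega-\omega')\le\int_0^{1/\tau}\frac{dt'}{2\pi\sqrt{t'(1/\tau-t')}}=\frac12 .\tag{A2}
$$

We first bound $\Xi$. Let $e_2>0$ be the two-body ground-state energy in a unit Neumann cell at coupling $\gamma_0$. Split the cell into $J$ Neumann subcells. For $k>J$ particles in one subcell, distribute the kinetic energy equally among the pairs. Rescaling each pair Hamiltonian shows that the energy is at least $kJ^2e_2/2$.

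Thus $n$ particles in the unit cell have energy at least $J^2e_2(n-J^2)/2$. Choosing $J\approx\sqrt{n/2}$ gives $cn^2$ for $n\ge2$. Retaining half of the kinetic energy, we find that the $n$-particle partition function of the cell is at most $Ce^{-cn^2}$. Neumann bracketing now gives

$$
\ln\Xi\le Ce^t\sum_{\text{cells}}\max e^{-v/\tau}.
$$

This is $O(L)$ on an interval of length $L\ge1$, for any $v\ge0$, and $O(1/\epsilon)$ in the trap.

Let $r_i$ be the length of the range of $\omega_i$, and put $\mathcal D=\sum_i(1+r_i^2)$. In these two settings we claim that

$$
\int d\mathbb M\,w\,e^{\kappa\mathcal D+\mathcal V/4}\le e^{CL}\quad\text{and}\quad\le e^{C/\epsilon},\quad\text{respectively}.\tag{A3}
$$

To see this, apply the Cauchy–Schwarz inequality to the weights $z_0^{-n}w^2e^{\mathcal V}$ and $z_0^ne^{2\kappa\mathcal D-\mathcal V/2}$. The first gives a partition function of the kind just bounded. The second describes an ideal gas, so its integral is the exponential of a sum over cycles.

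For small $\kappa$, the Gaussian tail of the bridge range gives $\int\mathbb W_{x,y}\,e^{3\kappa(1+r^2)}\le Ce^{-c(x-y)^2}$. Cycles of $j$ bridges therefore have total weight at most $(Cz_0)^jL$, which is summable for small $z_0$. In the trap, a bridge starting at $x$ either has $r\ge|x|/2$ or stays at distance at least $|x|/2$ from the origin. The integral over the starting point of a cycle then costs $C/\epsilon$ in place of $L$. This proves Eq. (A3).

Since $\Xi\ge1$, Markov's inequality has two consequences. On an interval, $\Pr(\mathcal D>K_0L)\le e^{-L}$ for a large constant $K_0$. In the trap, set

$$
R=\epsilon^{-2/(2d-1)},\qquad x_\pm=\pm R/\epsilon .
$$

A bridge leaving $(x_-,x_+)$ forces $\kappa\mathcal D+\mathcal V/4\ge c\min(R^d,R^2/\epsilon^2)$, which exceeds $1/\epsilon$ by a power of $1/\epsilon$. This event has probability $O(\epsilon^\infty)$, so we may replace $\Xi$ by $\Xi(x_-,x_+)$. On this interval $|v'|\le C\epsilon^{1/(2d-1)}$.

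### 2. Vacant points

Call a point *vacant* if no bridge touches it. For the gas in $(0,L)$, with any potential satisfying $v\ge0$ and $|v'|\le1$, we prove

$$
\Pr\big(\text{no point of }[2,L-2]\text{ is vacant}\big)\le Ce^{-\delta L}\tag{A4}
$$

with $\delta>0$. The estimate holds at arbitrary density.

Fix a large length $L_0$ and condition on the starting points. Let $y_j$ be the midpoint of a longest particle-free subinterval of $[jL_0,jL_0+1]$. Form the blocks $I_k=(y_{2k-1},y_{2k+1})$, with centres $y_{2k}$, and keep those inside $[2,L-2]$. For large $L$ there are at least $L/(3L_0)$ of them.

Call a bridge *internal* if it lies in a block, and *external* otherwise. Condition also on all external bridges. The internal bridges of different blocks are then independent. They do not collide, and in each block they join two prescribed sets of endpoints by an arbitrary bijection.

Let $I_k^+=[(2k-1)L_0,(2k+1)L_0+1]$. Call block $k$ *good* if both of the following hold:

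(i) $I_k^+$ contains at most $M$ starting points and meets at most $M$ external bridges;

(ii) no external bridge touches $y_{2k}$.

Both conditions depend only on the conditioned variables.

Suppose $\mathcal D\le K_0L$. At most $CK_0L/M$ blocks violate (i). An external bridge touching a centre has $r\ge L_0-1$, and touches at most $Cr^2/L_0^2$ centres. Hence at most $CK_0L/L_0^2$ blocks violate (ii). Choosing first $L_0$ and then $M$ large leaves at least $L/(4L_0)$ good blocks.

Consider a good block, and subtract from $v$ its minimum there. This does not change the conditional law. The total weight of the internal configurations is then bounded above by a constant depending only on $M$ and $\tau$.

We next bound from below the weight of configurations with a vacant centre. A permutation makes equally many jumps across $y_{2k}$ in the two directions, and by (ii) all such jumps are internal. There is therefore a bijection of the prescribed endpoints that preserves each half of the block. By (i), every endpoint is at distance at least $1/(2M+2)$ from the centre and the ends of the block. Each bridge of this bijection thus stays in its own half with $\mathbb W$-weight bounded below.

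Under these restricted measures the potential energy is bounded. By Eq. (A2), so is the mean collision time of each of the at most $2M^2$ relevant pairs. Jensen's inequality then gives a positive lower bound on the weight.

The centre of each good block is consequently vacant with conditional probability at least some $\eta>0$. The probability in Eq. (A4) is at most $e^{-L}+(1-\eta)^{L/(4L_0)}$, as required.

### 3. Clusters and the uniform gas

A *cluster* is a maximal set of bridges whose ranges form a connected set. Each permutation cycle lies in one cluster, and distinct clusters do not interact. By translation invariance, the measure on single clusters has the form $dy\,\mathbb K(d\Gamma)$, where $y$ is the right end and $\Gamma$ is the shape.

Let $\ell$ be the length of a cluster and $w_y(\Gamma)$ its weight. Sorting configurations by their rightmost cluster gives the exact renewal equation

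$$
\partial_y\Xi(x,y)=\int\mathbb K(d\Gamma)\,w_y(\Gamma)\,\Xi(x,y-\ell).\tag{A5}
$$

Here $\Xi(x,x)=1$, and $\Xi(x,y)=0$ for $y<x$.

Now take $v=0$ and write $\zeta=e^t$. Since $\Xi(0,L)$ is supermultiplicative, the limit $p=\lim L^{-1}\ln\Xi(0,L)$ exists and $\Xi(0,L)\le e^{pL}$. The function $p$ is convex in $(t,\gamma)$ and satisfies $0<p\le C\zeta$. It is therefore continuous up to $\zeta=0$.

This $p$ equals the periodic pressure (4), by a standard argument. The Dirichlet partition function is at most the periodic one. Conversely, multiply a periodic state by $\prod_i\chi(x_i)$, where $\chi$ is supported in $(-l,L+l)$, $|\chi'|\le C/l$, and $\sum_k\chi(x+kL)^2=1$. This is an isometry into Dirichlet states that raises the energy by at most $Cn/l^2$. Use the min–max principle, and let $L\to\infty$ and then $l\to\infty$.

By Eq. (A4), clusters with $L-2\le\ell\le L-1$ have total weight at most $Ce^{(p-\delta)L}$. Apply this with slightly larger $\zeta$ and slightly smaller $\gamma$. The continuity of $p$ gives

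$$
\int d\mu\;e^{\kappa(n+\mathcal L+\ell)}\le C\zeta,\qquad d\mu:=\mathbb K(d\Gamma)\,\zeta^ne^{-\gamma\mathcal L-p\ell}.\tag{A6}
$$

The factor $\zeta$ arises because every cluster has $n\ge1$.

Set $\hat w(s)=\int\mathbb K(d\Gamma)\,\zeta^ne^{-\gamma\mathcal L-s\ell}$. By Eq. (A5), the Laplace transform of $\Xi(0,L)$ is $\sum_k\hat w(s)^k/s^{k+1}$. Its abscissa of convergence is $p$, and $\hat w$ is analytic near $p$ by Eq. (A6). Hence

$$
p=\hat w(p)=\int d\mu .\tag{A7}
$$

This root is simple, because $1-\hat w'(p)=1+\int\ell\,d\mu\ge1$. The implicit function theorem makes $p$ analytic in $(\zeta,\gamma)$ near the real parameter range, including $\zeta=0$. Differentiating Eq. (A7) twice gives

$$
p_{tt}=\frac{\int(n-p_t\ell)^2d\mu}{1+\int\ell\,d\mu}>0 .
$$

For complex $\zeta$ in this neighbourhood, Eq. (A7) gives $\operatorname{Re}p\le\hat w(\operatorname{Re}p)$, with $\hat w$ evaluated at $|\zeta|$. Since $s-\hat w(s)$ is increasing,

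$$
\operatorname{Re}p(\zeta)\le p(|\zeta|).\tag{A8}
$$

### 4. Slowly varying solution

Return to the trap, and allow $|\operatorname{Im}t|\le\theta_0$ with $\theta_0$ small. Put $\Lambda=(\ln\epsilon)^2$ and

$$
Y(x)=\exp\int_{x_-}^xdy\,\varphi(\epsilon y),\qquad \varphi=\sum_{k=0}^K\epsilon^k\varphi_k,\qquad \varphi_0(u)=p(\zeta(u)),
$$

where $\zeta(u)=e^{t-V(u)/\tau}$. Insert $Y$ into Eq. (A5), keeping only clusters with $\ell\le\Lambda$. With $u=\epsilon x$ and $\mu$ evaluated at $\zeta(u)$, the relative residual is

$$
\varrho(x)=\varphi(u)-\int_{\ell\le\Lambda}d\mu\,e^{E},\tag{A9}
$$

$$
E=-\sum_i\int dt'\,[V(u+\epsilon\omega_i)-V(u)]-\int_{-\ell}^0dy\,[\varphi(u+\epsilon y)-\varphi_0(u)].
$$

The paths $\omega_i$ in $E$ take values in $[-\ell,0]$.

Expand Eq. (A9) in $\epsilon$ at fixed $u$, without the cutoff. Order zero vanishes by Eq. (A7). At order $k$, the unknown $\varphi_k$ appears only as $\varphi_k(1+\int\ell\,d\mu)$. It can therefore be chosen to cancel that order.

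By induction and Eq. (A6), $\varphi_k$ is a polynomial in the derivatives of $V$. Its coefficients are analytic in $(\zeta(u),\gamma)$ and vanish at $\zeta=0$. All derivatives of $\varphi_k$ thus decay rapidly in $u$, and we set $\psi_k=\int du\,\varphi_k$.

In particular, $\varphi_1$ is $V'(u)$ times a function of $\zeta(u)$. It is a total derivative, and $\zeta(u)\to0$ at both ends. Hence $\psi_1=0$.

For $|u|\le R$ and $\ell\le\Lambda$ we have $|E|\le o(1)(n+\ell)$, because $\epsilon\Lambda R^{d-1}\to0$. The $\epsilon$-derivatives of $E$ are bounded by polynomials in $n$, $\ell$ and $|u|$. For small $\theta_0$, Eq. (A6) holds also for $|d\mu|$. Taylor's theorem then bounds $|\varrho|$ by $C\epsilon^{K+1}(1+|u|)^Ce^{-V(u)/\tau}$. Imposing the cutoff on the Taylor coefficients adds only terms smaller by a factor $e^{-c\Lambda}$. Therefore

$$
\int_{x_-}^{x_+}|\varrho|\,dx=O(\epsilon^K).\tag{A10}
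$$

### 5. Remainders

Let $\Xi^\Lambda$ be the partition function restricted to clusters with $\ell\le\Lambda$. Let $Y_0$ denote $Y$ evaluated at $\operatorname{Re}t$.

For real $t$ the weights are positive, and $Y(y)\exp\int_x^y|\varrho|$ is a supersolution of the truncated renewal equation. For complex $t$ we take absolute values of the weights. In both cases, for small $\epsilon$,

$$
|\Xi^\Lambda(x,y)|\le2\,Y_0(y)/Y_0(x).\tag{A11}
$$

*Small phases.* Variation of constants gives

$$
Y(x_+)-\Xi^\Lambda(x_-,x_+)=\int_{x_-}^{x_+}dx\;\tilde\varrho(x)\,Y(x)\,\Xi^\Lambda(x,x_+).
$$

Here $\tilde\varrho-\varrho$ is the contribution of clusters extending to the left of $x_-$. It is supported within $\Lambda$ of $x_-$, where the local fugacity is $O(\epsilon^\infty)$. Equation (A8) implies $|Y|\le CY_0$. By Eqs. (A10) and (A11), the difference above is $O(\epsilon^K)Y_0(x_+)$.

*Long clusters.* It suffices to bound their weight at real $t$. Let $\mathcal M(L)$ be the supremum of $\Xi(x,y)Y(x)/Y(y)$ over subintervals of $(x_-,x_+)$ of length at most $L$.

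Decompose $\Xi-\Xi^\Lambda$ at the leftmost long cluster, and locate each end of that cluster in a unit cell. Let $(x',y')\subset(x,y)$ be the resulting enclosing interval. By Eq. (A4), these clusters have total weight at most $Ce^{-\delta(y'-x')}\Xi(x',y')$. The function $Y$ changes by a bounded factor across a unit cell. Summing over the cells and using Eq. (A11), we obtain

$$
[\Xi(x,y)-\Xi^\Lambda(x,y)]\frac{Y(x)}{Y(y)}\le C\,\frac R\epsilon\,e^{-\delta\Lambda}\,\mathcal M(y-x)^2 .\tag{A12}
$$

Thus $\mathcal M\le2+O(\epsilon^\infty)\mathcal M^2$. Since $\mathcal M$ is continuous and $\mathcal M(0)=1$, it stays below $3$ for small $\epsilon$. The right side of Eq. (A12) is therefore $O(\epsilon^\infty)$.

*Large phases.* Let the fugacity be $e^{t+i\theta}$, with $t$ real and $\theta_0\le|\theta|\le\pi$. Consider a one-particle cluster with $1\le\ell\le2$ and $|\epsilon x|\le1$. Group it with the two-particle clusters obtained by adding a closed bridge strictly inside its range.

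All members of the group occupy the same interval. Their combined weight is the one-particle weight times $1+fe^{i\theta}$. By Eq. (A2) and Jensen's inequality, $c\le f\le C$. Hence $|1+fe^{i\theta}|\le1+f-c'$ for some $c'>0$.

Taking absolute values after this grouping lowers the integral in Eq. (A9) by at least a constant $\eta>0$ throughout $|\epsilon x|\le1$. Consider

$$
Y_0(x)\exp\int_{x_-}^xdy\,\big[\,|\varrho|-\eta'\mathbf 1_{|\epsilon y|\le1/2}\big].
$$

By Eq. (A6), the $\eta'$ term changes the two sides of the equation by at most $C\eta'$, and only where $|\epsilon x|\le1$. For small $\eta'$ this function is therefore a supersolution for the reduced weights. It follows that $|\Xi^\Lambda(x_-,x_+)|\le2e^{-\eta'/\epsilon}Y_0(x_+)$.

Finally,

$$
\ln Y(x_+)=N\psi+\sum_{k=2}^KN^{1-k}\psi_k+O(N^{-\infty}).
$$

The three estimates together prove Eq. (10).

## Appendix B: Thermal expansion in the Tonks–Girardeau limit

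Assume $N^{1/3}\le T\le\tau_0N$. Put $\beta=1/T$, $q=e^{-\beta}$ and $t=\ln(e^{1/\tau}-1)$. Then $2+|t|$ is comparable to $1/\tau$, and $\nu=e^{-t}$ is bounded.

### 1. Grand-canonical contact

The Fermi factor has the representation

$$
\frac1{1+e^{y-t}}=\int\frac{ds}{2\pi i}\,\frac{\pi e^{s(t-y)}}{\sin\pi s},\qquad 0<\operatorname{Re}s<1 .
$$

Since $J_{aa}=0$, Eqs. (6) and (7) give

$$
\mathcal C^{\rm GC}(t')=\frac1\pi\iint\frac{ds\,dr}{(2\pi i)^2}\,\frac{\pi^2e^{t'(s+r)}}{\sin\pi s\,\sin\pi r}\;\mathcal G(\beta s,\beta r).\tag{B1}
$$

Take $|t'-t|\le\pi/2$ and $\operatorname{Re}s=\operatorname{Re}r=(3+|t|)^{-1}$. The integrand decays exponentially along the contours, and $|\mathcal C^{\rm GC}|\le N^C$. The region $|s|+|r|>T$ contributes $O(N^{-\infty})$.

In the remaining region, expand the factors $S(\alpha)/\alpha$ by Taylor's theorem. The first terms are

$$
\sqrt{2\pi}\,\beta^{5/2}\mathcal G=\frac{(s+r)^{1/2}}{(sr)^{3/2}}\Big[1+\beta^2\Big(\frac{sr}8-\frac{(s+r)^2}{24}\Big)\Big]-\beta^2\frac{(sr)^{1/2}}{(s+r)^{3/2}}+\cdots .
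$$

Each monomial integrates to $\mathsf D^\kappa(F_\lambda F_{\lambda'})$. The remainder after $J$ orders is at most $C_JT^{5/2-2J}(3+|t|)^5$. Since $T\ge N^{1/3}$, for every $K$ we can choose $J$ so that

$$
\mathcal C^{\rm GC}(t')=\sum_{j<J}T^{5/2-2j}Q_j(t')+O(N^{-K}).\tag{B2}
$$

By Cauchy's estimates, this may be differentiated at $t'=t$.

### 2. Canonical projection

The exact canonical contact is the average of $\mathcal C^{\rm GC}(t+i\theta)$ over $|\theta|\le\pi$, with the normalised complex weight $\Xi(t+i\theta)e^{-iN\theta}$. For oscillator levels,

$$
Z_n=q^{n^2/2}\Big/\prod_{m=1}^n(1-q^m).\tag{B3}
$$

The average of $e^{ik\theta}$ is $e^{-kt}Z_{N-k}/Z_N$. By Eq. (B3), this is exactly the left side of Eq. (13).

The grand-canonical number variance is comparable to $T$. The product formula for $\Xi$ therefore gives $|\Xi(t+i\theta)|\le\Xi(t)e^{-cT\theta^2}$. Removing two factors from that product changes only the constant prefactor of this bound. Hence $|\theta|>1/2$ contributes $O(N^{-\infty})$, also when the weight is multiplied by $\mathcal C^{\rm GC}$.

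Equation (B3) also shows that $e^{tn}Z_n$ is largest at $n=N$. By Chebyshev's inequality, the normalisation integral is at least $c\,\Xi(t)/\sqrt T$.

Now expand $\mathcal C^{\rm GC}(t+i\theta)$ in $y=e^{i\theta}-1$ through degree $2J-1$. The coefficient of $y^k$ is $\binom{\partial_t}{k}\mathcal C^{\rm GC}(t)$. The averaged remainder is $O(N^CT^{-J})$, with the exponent $C$ independent of $J$.

By Eq. (13), the average of $y^k$ is $\sum_{i<J}\beta^i\Delta^kP_i(0)+O(\beta^J)$, where $\Delta$ is the forward difference. Newton's interpolation formula reassembles the sum over $k$ into $P_i(\partial_t)$. For every $K$ and sufficiently large $J$ we obtain

$$
\mathcal C_N=\sum_{i,j<J}T^{5/2-i-2j}P_i(\partial_t)Q_j(t)+O(N^{-K}).\tag{B4}
$$

At fixed $\tau$ this proves Eq. (15).

### 3. Uniformity at small $\tau$

We have $F_\lambda'=F_{\lambda-1}$. Moreover $F_\lambda=O(t^\lambda)$ as $t\to+\infty$, and $F_\lambda=O(e^t)$ as $t\to-\infty$.

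Split the integral defining $\mathsf D^\kappa$ smoothly near $y=t/2$. Differentiate the function on the part with small $y$, and the kernel on the other part. For $t\ge2$ this gives

$$
|\partial_t^k\mathsf D^\kappa(F_\lambda F_{\lambda'})|\le C\,t^{-k}\big(t^{\lambda+\lambda'-\kappa}+t^{-1-\kappa}\big),\tag{B5}
$$

with an extra factor $\ln t$ when $\lambda+\lambda'=-1$.

Every term of $Q_j$ has $\kappa\ge-3/2$ and $\lambda+\lambda'-\kappa=5/2-2j$. Hence

$$
Q_0=O(t^{5/2}),\qquad Q_1=O(t^{1/2}\ln t),\qquad Q_j=O(t^{1/2})\quad(j\ge2),
$$

and each derivative gains a factor $1/t$. In particular, $D=O(|\ln\tau|)$.

The polynomial $P_i(k)$ equals $(-k^2/2)^i/i!$, up to terms carrying the exponentially small factor $\nu$. The $(i,j)$ term of Eq. (B4) is therefore bounded as follows:

- by $CN^{5/2-i}\tau^i$ for $j=0$;
- by $CN^{1/2-i}\tau^i(1+|\ln\tau|)$ for $j=1$;
- by $CN^{1/2}T^{-2}$ for $j\ge2$.

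Dropping the terms with $i+2j\ge3$ gives Eq. (16).

Finally, the Sommerfeld expansion gives $F_{3/2}^2=\frac{16}{9\pi}(t^3+\frac{\pi^2}4t)+O(t^{-1})$. Applying the same splitting to the remainder, we find

$$
Q_0=a_0t^{5/2}+a_2t^{1/2}+O(t^{-3/2}\ln t),
$$

and this may be differentiated. The small-$\tau$ forms of $A$ and $B$ used in Sec. IV B follow, with $b_1=-15a_0/8$.

## Appendix C: Low-temperature expansion

Assume $0\le T\le N^{1/2}$. We write $\mathcal C_n^0$ for the ground-state contact of $n$ particles, and $b_m=1/(e^{m/T}-1)$ for the Bose factors.

### 1. An exact average

Let $\bar n_a=\langle\eta_a\rangle$, and take $b=a+m$ with $m\ge1$. Exchanging the occupations of the two levels gives $\langle\eta_b(1-\eta_a)\rangle=q^m\langle\eta_a(1-\eta_b)\rangle$. It follows that $\bar n_a$ decreases with $a$, and that [16,17]

$$
\langle\eta_a\eta_b\rangle=\bar n_b-b_m(\bar n_a-\bar n_b).
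$$

Define an integer random variable $X\ge0$ by $\Pr(X>a)=\bar n_a$. Equation (6) becomes

$$
\mathcal C_N=\mathbb E\Big[\mathcal C_X^0-\frac2\pi\sum_{m\ge1}b_m\sum_{\substack{a\ge0\\X-m\le a<X}}J_{a,a+m}\Big].\tag{C1}
$$

The particle number and the mean energy obtained from Eq. (B3) give

$$
\mathbb EX=N,\qquad \mathbb E(X-N)^2=2\sum_{m=1}^Nm\,b_m .\tag{C2}
$$

Removing or adding a particle in level $a$ shows that $\bar n_a\le q^{a+1/2}Z_{N-1}/Z_N$ and $1-\bar n_a\le q^{-a-1/2}Z_{N+1}/Z_N$. Hence

$$
\Pr(|X-N|\ge k)\le Cq^k,\qquad \mathbb E(X-N)^4\le C(1+T)^4 .\tag{C3}
$$

The third central moment is

$$
\mathbb E(X-N)^3=\sum_a\big[3(a-N+\tfrac12)^2+\tfrac14\big]\,\langle\eta_a-\mathbf 1_{a<N}\rangle .
$$

On configurations confined to the levels below $2N$, the reflection $\eta_a\mapsto1-\eta_{2N-1-a}$ preserves number and energy and reverses the sign of this sum. By Eq. (C3), the other configurations contribute $O(N^{-\infty})$. The third moment is therefore $O(N^{-\infty})$.

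### 2. Ground state

In the variables $x=e^{-\alpha}$ and $\tilde x=e^{-\tilde\alpha}$, Eq. (7) reads

$$
\sqrt{2\pi}\sum_{a,b}J_{ab}x^a\tilde x^b=\frac{(1-x\tilde x)^{1/2}}{[(1-x)(1-\tilde x)]^{3/2}}-\frac{[(1-x)(1-\tilde x)]^{1/2}}{(1-x\tilde x)^{3/2}} .\tag{C4}
$$

Divide by $(1-x)(1-\tilde x)$ and extract the diagonal coefficients, as in Ref. [15]. With $y=1-x$, this gives

$$
\begin{aligned}
\sqrt{2\pi^3}\sum_{n\ge1}\mathcal C_n^0x^{n-1}&=y^{1/2}\,{}_2F_1(\tfrac52,\tfrac52;1;x)-y^{-3/2}\,{}_2F_1(\tfrac12,\tfrac12;1;x)\\
&=\frac{32}{3\pi}y^{-7/2}\Big(1-\frac34y+\frac3{64}y^2\Big)-\frac{y^{-3/2}}\pi\ln\frac{16}y+O(|y|^{-1/2}|\ln y|).
\end{aligned}
$$

The function is analytic off $[1,\infty)$, so singularity analysis applies [20]. We use $[x^{n-1}]y^{-\alpha}=\Gamma(n-1+\alpha)/[\Gamma(\alpha)\Gamma(n)]$ and its $\alpha$-derivative.

The algebraic terms contribute $a_0(n^{5/2}-\frac5{256}n^{1/2})$ to $\mathcal C_n^0$, since the order $n^{3/2}$ cancels. The logarithmic term contributes $-\frac{\sqrt2}{\pi^3}n^{1/2}(\ln64n+\gamma_E-2)$. Thus

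$$
\mathcal C_n^0=a_0n^{5/2}-\frac{\sqrt2}{\pi^3}n^{1/2}\Big(\ln64n+\gamma_E-\frac{35}{18}\Big)+O(n^{-1/2}\ln n).\tag{C5}
$$

### 3. Pair integrals

We show that, uniformly for $1\le m\le a/2$ and with $\bar a=a+(m+1)/2$,

$$
J_{a,a+m}=\frac{4\sqrt2}{\pi^2}\,\frac{4m^2}{4m^2-1}\,\sqrt{\bar a}+O(m^2a^{-3/2}\ln a).\tag{C6}
$$

Let $u_k$ and $v_k$ be the Taylor coefficients of $(1-x)^{-3/2}$ and $(1-x)^{1/2}$. By Eq. (C4),

$$
\sqrt{2\pi}\,J_{a,a+m}=\sum_{k=0}^av_{a-k}u_ku_{k+m}-\sum_{k=0}^au_{a-k}v_kv_{k+m}.\tag{C7}
$$

Stirling's series gives $u_k=\frac2{\sqrt\pi}\sqrt{k+3/4}\,[1+O((k+1)^{-2})]$ and $v_k=O((k+1)^{-3/2})$.

In the first sum, write $u_ku_{k+m}=\frac4\pi(k+\frac m2+\frac34)+e_k$. Then $|e_k|\le Cm^2/(k+1)$, and $|e_{k+1}-e_k|\le Cm^2/a^2$ for $k\ge a/2$. The linear part sums exactly to

$$
\frac4\pi u_a\Big[1+\frac{m/2-1/4}{2a+1}\Big]=\frac8{\pi^{3/2}}\sqrt{\bar a}+O(m^2a^{-3/2}).
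$$

The $e_k$ with $k<a/2$ contribute $O(m^2a^{-3/2}\ln a)$. For $k\ge a/2$, subtract $e_a$ and use $\sum_{j\le a/2}v_j=O(a^{-1/2})$. These terms contribute $O(m^2a^{-3/2})$.

For the second sum, note that $\sum_kv_kv_{k+m}r^{2k+m}$ is the $m$th Fourier coefficient of $|1-re^{i\theta}|$. At $r=1$, the $r$-derivative of this function is half the function. Therefore

$$
\sum_{k\ge0}v_kv_{k+m}=-\frac4{\pi(4m^2-1)},\qquad\sum_{k\ge0}\Big(k+\frac m2-\frac14\Big)v_kv_{k+m}=0 .
$$

We now insert the expansion

$$
u_{a-k}=\frac2{\sqrt\pi}\Big[\sqrt{\bar a}-\frac{k+m/2-1/4}{2\sqrt{\bar a}}\Big]+O\big((k+m)^2a^{-3/2}\big).
$$

Its remainder contributes $O((\sqrt m+\ln a)a^{-3/2})$, and extending the sums beyond $k=a$ costs $O(a^{-3/2})$. The second sum in Eq. (C7) thus equals $-8\pi^{-3/2}\sqrt{\bar a}/(4m^2-1)$, within the stated error. This proves Eq. (C6).

### 4. Averaging

The bounds $|\phi_a|\le1$ and $\int\phi_a'^2=a+\frac12$ give $J_{ab}\le2(a+b+1)$. By Eq. (C3), we may restrict Eq. (C1) to $|X-N|\le N/4$ and $m\le N/4$, at a cost $O(N^{-\infty})$.

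Expand the explicit part of Eq. (C5) about $X=N$ through third order. The moments of $X$ give

$$
\mathbb E\,\mathcal C_X^0=\mathcal C_N^0+\frac{15}4a_0\sqrt N\sum_mm\,b_m+O\Big(\frac{N+T^4}{N^{3/2}}\ln N\Big).
$$

In the inner sum of Eq. (C1), the $m$ values of $\bar a$ are symmetric about $X$. Also $\mathbb E\sqrt X=\sqrt N+O((1+T)^2N^{-3/2})$ and $\sum m^3b_m\le C(1+T)^4$. By Eq. (C6), the second term of Eq. (C1) equals

$$
-\frac{8\sqrt{2N}}{\pi^3}\sum_mm\,b_m\,\frac{4m^2}{4m^2-1},
$$

within the same error. Since $\frac{15}4a_0=32\sqrt2/(3\pi^3)$, the two thermal sums combine into $\sqrt N\,\mathcal E(T)$. Together with Eq. (C5), this proves Eq. (17).

## References

[1] S. Tan, Ann. Phys. **323**, 2952; 2971; 2987 (2008).

[2] M. Olshanii and V. Dunjko, Phys. Rev. Lett. **91**, 090401 (2003).

[3] E. H. Lieb and W. Liniger, Phys. Rev. **130**, 1605 (1963).

[4] C. N. Yang and C. P. Yang, J. Math. Phys. **10**, 1115 (1969).

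[5] M. Girardeau, J. Math. Phys. **1**, 516 (1960).

[6] Q. Huang *et al.*, *Direct measurement of Tan's contact in a one-dimensional Lieb–Liniger gas*, Sci. Adv. (2025).

[7] P. Vignolo and A. Minguzzi, Phys. Rev. Lett. **110**, 020403 (2013).

[8] H. Yao *et al.*, Phys. Rev. Lett. **121**, 220402 (2018).

[9] M. Rizzi, C. Miniatura, A. Minguzzi, and P. Vignolo, Phys. Rev. A **98**, 043607 (2018).

[10] F. T. Sant'Ana, F. Hébert, V. G. Rousseau, M. Albert, and P. Vignolo, arXiv:1908.08714.

[11] F. T. Sant'Ana, *Canonical-ensemble scaling of Tan's contact in the trapped Tonks–Girardeau gas*, arXiv:2605.15994.

[12] J. L. Lebowitz, J. K. Percus, and L. Verlet, Phys. Rev. **153**, 250 (1967).

[13] F. Riggio, Y. Brun, D. Karevski, A. Faribault, and J. Dubail, arXiv:2204.05658.

[14] H. Kesten, J. Math. Phys. **4**, 960 (1963); J. T. Chayes and L. Chayes, Commun. Math. Phys. **105**, 221 (1986).

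[15] P. Le Doussal, N. R. Smith, and N. Argaman, arXiv:2311.09013.

[16] A. Grabsch, S. N. Majumdar, G. Schehr, and C. Texier, arXiv:1711.07770.

[17] K. Schönhammer, arXiv:1707.05111.

[18] T. C. Dorlas, J. T. Lewis, and J. V. Pulé, Commun. Math. Phys. **124**, 365 (1989); the required completeness of the Bethe states is proved in T. C. Dorlas, Commun. Math. Phys. **154**, 347 (1993).

[19] J. Ginibre, in *Statistical Mechanics and Quantum Field Theory*, edited by C. DeWitt and R. Stora (Gordon and Breach, 1971); for the delta interaction, see S. Prolhac and H. Spohn, arXiv:1109.3404, Appendix A.

[20] P. Flajolet and R. Sedgewick, *Analytic Combinatorics* (Cambridge University Press, 2009), Chap. VI.
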